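\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\AAA}{{\mathcal A}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}


\begin{document}

\title[A short proof of the variational estimates of Mas and Tolsa]
{A short proof of the $L^p$ and weak-$L^1$ variational estimates on uniformly rectifiable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
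Mas and Tolsa proved that, on a uniformly rectifiable measure, the variation of a singular integral with smooth odd kernel is bounded in $L^p$ for $1<p<\infty$ and maps finite measures into weak $L^1$. We give a short proof. Like the original one, it starts from the $L^2$ estimate, but it uses no corona decomposition, dyadic cubes or Carleson measures. The step from $L^2$ to weak $L^1$ turns out to be valid for every Ahlfors--David regular measure.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of the main theorem of Mas and Tolsa in \cite{MT2}, which extends their earlier $L^2$ estimate \cite{MT1} for the variation of singular integrals on uniformly rectifiable measures to all $1<p<\infty$ and to the endpoint $p=1$.

Let $1\le n<d$ be integers. The kernels in that theorem are the odd functions $K:\R^d\setminus\{0\}\to\R$ with
\begin{equation}\label{smooth}
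|\nabla^jK(x)|\le C|x|^{-n-j},\qquad j=0,1,2.
\end{equation}
Writing $K(x,y)=K(x-y)$, we regard them as special cases of \emph{standard kernels}, that is, of functions defined for $x\neq y$ which satisfy
\begin{equation}\label{standard}
|K(x,y)|\le\frac{C}{|x-y|^n},\qquad
|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\le\frac{C|x-x'|}{|x-y|^{n+1}}
\end{equation}
whenever $|x-x'|\le\frac12|x-y|$. Let $M(\R^d)$ be the space of finite real Radon measures, normed by the total variation. For $\nu\in M(\R^d)$, $x\in\R^d$ and $\rho>2$, put
\[
T_r\nu(x)=\int_{|x-y|>r}K(x,y)\,d\nu(y),\qquad
(\VV_\rho\circ\TT)\nu(x)=\sup\Big(\sum_m|T_{r_{m+1}}\nu(x)-T_{r_m}\nu(x)|^\rho\Big)^{1/\rho},
\]
where the supremum runs over all finite increasing sequences of radii $r_m>0$. Given a Radon measure $\mu$, we write $(\VV_\rho\circ\TT^\mu)f=(\VV_\rho\circ\TT)(f\mu)$.

A Radon measure $\mu$, whose support $E$ has more than one point, is \emph{$n$-AD regular} if $C^{-1}r^n\le\mu(B(x,r))\le Cr^n$ for $x\in E$ and $0<r\le\diam E$. Following David and Semmes \cite{DS}, it is \emph{uniformly $n$-rectifiable} if, in addition, there are $\theta,L>0$ such that for all these $x$ and $r$ some $L$-Lipschitz map $g$ from the ball $B^n(0,r)\subset\R^n$ to $\R^d$ satisfies $\mu\big(B(x,r)\cap g(B^n(0,r))\big)\ge\theta r^n$.

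\begin{theorem}[Mas and Tolsa {\cite[Theorem 1.1]{MT2}}]\label{main}
Suppose that $\mu$ is uniformly $n$-rectifiable, that $K$ is odd and satisfies \eqref{smooth}, and that $\rho>2$. Then the operators
\[
\VV_\rho\circ\TT^\mu:L^p(\mu)\to L^p(\mu)\quad(1<p<\infty),\qquad
\VV_\rho\circ\TT:M(\R^d)\to L^{1,\infty}(\mu)
\]
are bounded. In particular, $\VV_\rho\circ\TT^\mu$ is of weak type $(1,1)$.
\end{theorem}

Variational inequalities originate in the work of L\'epingle \cite{Le} on martingales and of Bourgain \cite{Bo} on ergodic averages. For singular integrals they were proved by Campbell, Jones, Reinhold and Wierdl \cite{CJRW1,CJRW2} for Lebesgue measure, and by Mas \cite{M} for Lipschitz graphs of slope less than $1$. The case $p=2$ of Theorem \ref{main} is the main result of \cite{MT1}, where it is also shown to characterize uniform rectifiability.

What makes it hard to leave $L^2$ is that the truncations are sharp. The Euclidean arguments use that a thin annulus carries a small part of the mass of its ball. So do the later proofs by sparse domination, due to de Fran\c{c}a Silva and Zorin-Kranich \cite{FZ} and, for spaces of homogeneous type in which balls have small boundaries, to Zorin-Kranich \cite{Z}. This property can fail on a uniformly rectifiable set, which may contain an $n$-sphere together with its centre. Mas and Tolsa recover it inside each tree of a corona decomposition and then sum over the trees by Carleson packing estimates.

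We take the $L^2$ theorem of \cite{MT1} as the starting point, as \cite{MT2} does, and we do not reprove it. It is the only fact about uniform rectifiability that we quote. The rest of the machinery of \cite{MT2} is not needed: the dyadic lattice, the corona decomposition with its annuli and packing estimates, the Carleson embedding theorem, the splitting into long and short variations, and the weak-$L^1$ theorem for smooth truncations. Two elementary observations take its place.

The first gives the weak-$L^1$ estimate. We measure the separation between $x$ and $y$ by counting only those scales at which $\mu$ has mass in a cone pointing from $y$ towards $x$. By Fubini's theorem this count is bounded on average along any sphere centred at $x$, however much mass the sphere carries (Claim \ref{cone}). The second gives the $L^p$ estimates. When the centre of a truncated Riesz transform moves in a direction $e$, the points which enter the ball and those which leave it change the $e$-component with the same sign. Hence the masses of thin annuli are controlled by the variation of the Riesz transform on bi-Lipschitz images of $\mu$ (Claim \ref{shift}), and a good-$\lambda$ argument becomes available.

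The proof yields the following statement for general kernels.

\begin{theorem}\label{general}
Suppose that $\mu$ is $n$-AD regular, $K$ is a standard kernel, $\rho>2$, and $\VV_\rho\circ\TT^\mu$ is bounded in $L^2(\mu)$.
\begin{itemize}
\item[$(i)$] $\VV_\rho\circ\TT$ is bounded from $M(\R^d)$ to $L^{1,\infty}(\mu)$.
\item[$(ii)$] If $\mu$ is uniformly $n$-rectifiable, then $\VV_\rho\circ\TT^\mu$ is bounded in $L^p(\mu)$ for $1<p<\infty$.
\end{itemize}
\end{theorem}

For uniformly rectifiable measures this is \cite[Theorem 1.4]{MT2}. To our knowledge, it is new that $(i)$ holds without rectifiability or any hypothesis on annuli.

Several ingredients are borrowed. The separation of the bad part of a Calder\'on--Zygmund decomposition into interior and boundary terms comes from \cite{CJRW1,CJRW2}, and it is customary to treat the latter by H\"older's inequality with a power weight; see \cite[Section 3.1]{Z}. Our weight is a one-sided version of the conical energy, which Chang and Tolsa \cite{CT} and D\k{a}browski \cite{Da} used for other purposes. Comparisons of the variation at two nearby points, as in Lemma \ref{local}, appear in \cite{MTX,MT2,FZ}. The absorption of a larger scale in Claim \ref{shift} is in the spirit of Marchaud's inequality for moduli of smoothness, and the good-$\lambda$ scheme is that of Coifman and Fefferman \cite{CF}.

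\section{Preliminaries}

\subsection{Notation}
Throughout, $\rho>2$, $K$ is a standard kernel, $\mu$ is $n$-AD regular and $E=\supp\mu$. We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $n$, $d$, $\rho$ and the constants in the hypotheses, and $a\approx b$ if $a\lesssim b\lesssim a$. Balls are open. If $B$ is a ball or an interval, $cB$ is its concentric dilate. We abbreviate $V=\VV_\rho\circ\TT$, and an operator defined on measures acts on a function $f$ through $f\mu$.

With $\|\mu\|=\mu(\R^d)\in(0,\infty]$, regularity gives
\begin{equation}\label{AD}
\mu(B(x,r))\approx\min(r^n,\|\mu\|)\qquad(x\in E,\ r>0),
\end{equation}
and $\mu(B(x,r))\lesssim r^n$ for all $x\in\R^d$. By the $5r$-covering theorem, the maximal operator
\[
\MM\nu(x)=\sup_{r>0}r^{-n}|\nu|(B(x,r))
\]
is bounded from $M(\R^d)$ to $L^{1,\infty}(\mu)$. It is also bounded in $L^p(\mu)$ for $1<p\le\infty$, and $\MM\nu$ is lower semicontinuous.

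\subsection{The variation seminorm}
For $F:(0,\infty)\to\R$ let $[F]_\rho$ be the supremum of $(\sum_m|F(r_{m+1})-F(r_m)|^\rho)^{1/\rho}$ over finite increasing sequences. This is a seminorm, and $V\nu(x)=[r\mapsto T_r\nu(x)]_\rho$. By right continuity in $r$ it is enough to use rational radii, so $V\nu$ is a Borel function. Since the $\ell^\rho$ norm is at most the $\ell^1$ norm,
\begin{equation}\label{trivial}
\Big[r\mapsto\int_{|x-y|>r}k(y)\,d\nu(y)\Big]_\rho\le\int|k|\,d|\nu|.
\end{equation}
Each increment of $T_rf(x)$ is an integral over a bounded set, and therefore
\begin{equation}\label{fatou}
Vf\le\liminf_{R\to\infty}V(f\chi_{B(0,R)}).
\end{equation}

\subsection{The $L^2$ estimate}

\begin{theorem}[{\cite[Theorem 1.3]{MT1}}]\label{L2}
If $\mu$ is uniformly $n$-rectifiable, $K$ is odd and satisfies \eqref{smooth}, and $\rho>2$, then $V$ is bounded in $L^2(\mu)$.
\end{theorem}

From now on $e$ ranges over the $2d$ vectors $\pm e_1,\dots,\pm e_d$, and $V_e$ denotes the operator $V$ for the Riesz kernel $K_e(x,y)=(x-y)\cdot e/|x-y|^{n+1}$. We shall use that the bound for $V_e$ in Theorem \ref{L2} depends on $\mu$ only through the constants $C,\theta,L$ in the definition of uniform rectifiability.

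\begin{remark}\label{uniform}
This uniformity is also used in \cite[Section 3]{MT2}. For completeness, we note that it follows from the qualitative statement. If it failed, then by \eqref{fatou} there would be measures $\mu_j$ with the same constants, balls $B_j$ centred on $E_j=\supp\mu_j$ of radius at most $2\diam E_j$, and functions $f_j$ vanishing off $B_j$, with
$\|\chi_{B_j}V_e(f_j\mu_j)\|_{L^2(\mu_j)}>j\|f_j\|_{L^2(\mu_j)}$. After translating and rescaling, $B_j=B(10je_1,1)$. Put
\[
U_j^0=E_j\cap B_j,\qquad U_j^{k+1}=\{x\in E_j:\dist(x,U_j^k)<2^{-k}\},\qquad U_j=\textstyle\bigcup_kU_j^k\subset3B_j.
\]
Every ball of radius $r\le1$ centred on $\overline{U_j}$ contains a ball $B$ of radius $r/8$ centred on $E_j$ with $E_j\cap B\subset U_j$. Hence $\HH^n|_{\R^n\times\{0\}}+\sum_j\mu_j|_{U_j}$ is uniformly $n$-rectifiable, the plane taking care of the large scales. But $V_e$ is unbounded in $L^2$ of this measure, contrary to Theorem \ref{L2}.
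\end{remark}

\section{$\VV_\rho\circ\TT$ maps $M(\R^d)$ into $L^{1,\infty}(\mu)$}\label{secweak}

Rectifiability plays no role in this section.

\begin{theorem}\label{weak}
Let $\mu$ be $n$-AD regular and let $V$ be bounded in $L^2(\mu)$. Then
\[
\mu(\{V\nu>\lambda\})\le C\|\nu\|/\lambda\qquad(\nu\in M(\R^d),\ \lambda>0),
\]
where $C$ depends only on $n$, $d$, $\rho$, the regularity constant of $\mu$, the constant in \eqref{standard} and the $L^2(\mu)$ bound for $V$.
\end{theorem}

\begin{proof}
By sublinearity and homogeneity it suffices to show that $\mu(\{V\nu>3\})\lesssim\|\nu\|$ for $\nu\ge0$. The set $G=\{x\in E:\MM\nu(x)\le1\}$ is closed and $\mu(E\setminus G)\lesssim\|\nu\|$, so only points of $G$ need to be considered. We may assume that $G\ne\varnothing$ and $\|\nu\|\le\|\mu\|$, since otherwise $\|\mu\|\lesssim\|\nu\|$.

For $y\in Y:=\R^d\setminus G$ put
\[
s(y)=2\dist(y,G),\qquad B_y=B(y,s(y)),\qquad b_y=\frac{\chi_{B_y}}{\mu(B_y)}.
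\]
If $\hat y\in G$ is nearest to $y$ and $t\ge s(y)$, then $B(\hat y,t/2)\subset B(y,t)\subset B(\hat y,2t)$. By \eqref{AD} and the inequality $\MM\nu(\hat y)\le1$,
\begin{equation}\label{growth}
\nu(B(y,t))\lesssim\min(t^n,\|\mu\|)\approx\mu(B(y,t))\qquad(y\in Y,\ t\ge s(y)).
\end{equation}

\smallskip
\emph{The good part.} Small balls $B$ centred on $G$ satisfy $\nu(5B)\lesssim\mu(B)$, so the $5r$-covering theorem gives $\nu|_G=g_0\mu$ with $0\le g_0\lesssim1$. We spread the remaining mass by setting $g_1=\int_Yb_y\,d\nu(y)$. If $s(y')\le s(y)$, then $\int b_yb_{y'}\,d\mu$ is at most $1/\mu(B_y)$ and vanishes unless $y'\in2B_y$. By symmetry and \eqref{growth},
\[
\int g_1^2\,d\mu\le2\int_Y\frac{\nu(2B_y)}{\mu(B_y)}\,d\nu(y)\lesssim\|\nu\|.
\]
So $g=g_0+g_1$ satisfies
\begin{equation}\label{est1}
\int(Vg)^2\,d\mu\lesssim\int g^2\,d\mu\lesssim\|\nu\|.
\end{equation}

\smallskip
\emph{The bad part.} We have $\nu=g\mu+\int_Y\beta_y\,d\nu(y)$, where $\beta_y$ is the unit point mass at $y$ minus $b_y\mu$. Let $x\in G$ and $Y(x)=\{y\in Y:|x-y|>4s(y)\}$. For $y\in Y(x)$ write
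\[
T_r\beta_y(x)=\chi_{\{|x-y|>r\}}\int\big(K(x,y)-K(x,z)\big)b_y(z)\,d\mu(z)+u_{x,y}(r),
\]
where
\[
u_{x,y}(r)=\int K(x,z)\big(\chi_{\{|x-y|>r\}}-\chi_{\{|x-z|>r\}}\big)b_y(z)\,d\mu(z).
\]
By \eqref{standard}, the first term has variation at most $Cs(y)|x-y|^{-n-1}$. Therefore
\begin{equation}\label{split}
V\nu(x)\le Vg(x)+\int_YH(x,y)\,d\nu(y)+[U_x]_\rho,
\end{equation}
with
\[
H(x,y)=\begin{cases}|K(x,y)|+Vb_y(x),&|x-y|\le4s(y),\\ Cs(y)|x-y|^{-n-1},&|x-y|>4s(y),\end{cases}
\qquad U_x(r)=\int_{Y(x)}u_{x,y}(r)\,d\nu(y).
\]
Note that $|x-y|\ge s(y)/2$ for $x\in G$. By the Cauchy--Schwarz inequality, the $L^2$ bound and \eqref{growth}, every $y\in Y$ satisfies
\begin{equation}\label{est2}
\int_GH(x,y)\,d\mu(x)\lesssim\int\frac{s(y)\,d\mu(x)}{(s(y)+|x-y|)^{n+1}}+\mu(5B_y)^{1/2}\|b_y\|_{L^2(\mu)}\lesssim1.
\end{equation}

\smallskip
\emph{The boundary term $U_x$.} By \eqref{trivial}, $[u_{x,y}]_\rho\lesssim|x-y|^{-n}$. Moreover, $u_{x,y}(r)=0$ unless $y$ belongs to
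\[
\Sigma(x,r)=\big\{y\in Y(x):\big||x-y|-r\big|\le s(y)\big\}.
\]

\begin{claim}\label{cone}
There is a Borel function $w(x,y)\ge1$, defined for $y\in Y$ and $|x-y|>4s(y)$, such that
\begin{align}
\int_{\Sigma(x,r)}\frac{w(x,y)}{|x-y|^n}\,d\nu(y)&\lesssim1\qquad(x\in G,\ r>0),\label{wa}\\
\int_{|x-y|>4s(y)}\frac{w(x,y)^{1-\rho}}{|x-y|^n}\,d\mu(x)&\lesssim1\qquad(y\in Y).\label{wb}
\end{align}
\end{claim}

Let us first finish the proof of the theorem. H\"older's inequality on $\Sigma(x,r)\cup\Sigma(x,r')$ and \eqref{wa} give
\[
|U_x(r')-U_x(r)|^\rho\lesssim\int_{Y(x)}|u_{x,y}(r')-u_{x,y}(r)|^\rho\Big(\frac{w(x,y)}{|x-y|^n}\Big)^{1-\rho}d\nu(y).
\]
Summing along an increasing sequence of radii and using $[u_{x,y}]_\rho^\rho\lesssim|x-y|^{-n\rho}$, we obtain
\[
[U_x]_\rho^\rho\lesssim\int_{Y(x)}\frac{w(x,y)^{1-\rho}}{|x-y|^n}\,d\nu(y).
\]
By \eqref{wb}, it follows that $\int_G[U_x]_\rho^\rho\,d\mu(x)\lesssim\|\nu\|$. Together with \eqref{est1}, \eqref{est2} and Chebyshev's inequality, this shows that each of the three terms on the right of \eqref{split} exceeds $1$ only on a subset of $G$ of measure $\lesssim\|\nu\|$.
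\end{proof}

\begin{proof}[Proof of Claim \ref{cone}]
Partition the unit sphere into finitely many Borel sets of diameter at most $1/2$, and $\R^d\setminus\{0\}$ into the corresponding cones. If $\Gamma$ is the cone that contains $x-y$, set
\[
w(x,y)=1+\int_{\{z\in y+\Gamma\,:\ 4s(y)<|z-y|\le|x-y|\}}\frac{d\mu(z)}{|z-y|^n}.
\]

To prove \eqref{wb}, fix $y$ and $\Gamma$, and let $m$ be the measure $|z-y|^{-n}d\mu(z)$ on the set $\{z\in y+\Gamma:|z-y|>4s(y)\}$. For $x$ in this set, $w(x,y)=1+m\big(\overline B(y,|x-y|)\big)<\infty$. Hence $m(\{x:w(x,y)\le t\})\le t$ for all $t>0$, and since $\rho>2$,
\[
\int w(x,y)^{1-\rho}\,dm(x)\le\sum_{j\ge0}2^{j(1-\rho)}2^{j+1}\lesssim1.
\]

To prove \eqref{wa}, fix $x$ and $r$ and write $\Sigma=\Sigma(x,r)$. Points $y\in\Sigma$ satisfy $\frac45r\le|x-y|\le\frac43r$ and $s(y)\le r$, so $\nu(\Sigma)\lesssim r^n$ by \eqref{growth}. It remains to see that $\int_\Sigma(w(x,y)-1)\,d\nu(y)\lesssim r^n$. By Fubini's theorem, this amounts to proving, for each $\Gamma$, that
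\begin{equation}\label{fubini}
\int\int_{Y_z}\frac{d\nu(y)}{|z-y|^n}\,d\mu(z)\lesssim r^n,
\end{equation}
where $Y_z=\{y\in\Sigma:x-y\in\Gamma,\ z-y\in\Gamma,\ 4s(y)<|z-y|\le|x-y|\}$.

Let $y\in Y_z$, and write $x-y=a\xi$ and $z-y=b\zeta$ with unit vectors $\xi,\zeta$. Then $b\le a$ and $|\xi-\zeta|\le1/2$. From the triangle inequality and the identity $x-z=(a-b)\xi+b(\xi-\zeta)$ we get
\[
a-b\le|x-z|\le a-b/2.
\]
Also $|a-r|\le s(y)<b/4$. Thus the number $h=r-|x-z|$, which does not depend on $y$, satisfies
\[
s(y)<\tfrac14|z-y|\le h\le\tfrac54|z-y|\qquad(y\in Y_z).
\]
So if $Y_z$ contains a point $y_0$, then $z\in B(x,r)$, $Y_z\subset B(y_0,9h)$ and $s(y_0)\le h$. By \eqref{growth}, the inner integral in \eqref{fubini} is then $\lesssim h^{-n}\nu(Y_z)\lesssim1$. Since $\mu(B(x,r))\lesssim r^n$, this proves \eqref{fubini}.
\end{proof}

\section{$\VV_\rho\circ\TT^\mu$ maps $L^p(\mu)$ into itself for $1<p<\infty$}\label{secLp}

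\begin{theorem}\label{Lp}
Let $\mu$ be uniformly $n$-rectifiable and let $V$ be bounded in $L^2(\mu)$. Then $V$ is bounded in $L^p(\mu)$ for $1<p<\infty$.
\end{theorem}

We shall prove a good-$\lambda$ inequality for the sum of $V$ and a maximal operator which records the masses of thin annuli. For $\delta\in2^\Z$ and $k\ge1$ let $A_k(x,\delta)=\{y:(k-1)\delta\le|x-y|<k\delta\}$, and define
\[
a_\delta\nu(x)=\bigg(\sum_{k\ge1}\Big(\frac{|\nu|(A_k(x,\delta))}{(k\delta)^n}\Big)^\rho\bigg)^{1/\rho},\qquad
\AAA\nu=\sup_{\delta\in2^\Z}a_\delta\nu,\qquad W\nu=V\nu+\AAA\nu.
\]
These operators are sublinear, and the term $k=1$ shows that $\MM\nu\lesssim\AAA\nu$. If $|x-x'|\le\delta$, then $A_k(x',\delta)$ is covered by the annuli $A_j(x,\delta)$ with $|j-k|\le1$. So, for some $C_0=C_0(n)$,
\begin{equation}\label{near}
a_\delta\nu(x')\le C_0\,a_\delta\nu(x)\qquad(|x-x'|\le\delta).
\end{equation}
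The theorem follows from two lemmas, whose proofs come afterwards.

\begin{lemma}\label{local}
There is a constant $C_1$ such that $W\nu(x')\le C_1W\nu(x)$ whenever $\delta\in2^\Z$, $|x-x'|\le\delta$ and $|\nu|(\overline B(x,2\delta))=0$.
\end{lemma}

\begin{lemma}\label{annuli}
If $\mu$ is uniformly $n$-rectifiable, then $\AAA$ is bounded from $M(\R^d)$ to $L^{1,\infty}(\mu)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{Lp}]
By \eqref{fatou} and Fatou's lemma we may assume that $f\in L^1(\mu)\cap L^p(\mu)$. By Theorem \ref{weak} and Lemma \ref{annuli}, $W$ is of weak type $(1,1)$. We show that, for all $\lambda,\gamma>0$, the set $X=\{x\in E:Wf(x)>(C_1+1)\lambda,\ \MM f(x)\le\gamma\lambda\}$ satisfies
\begin{equation}\label{goodlambda}
\mu(X)\lesssim\gamma\,\mu(\{Wf>\lambda\}).
\end{equation}
Assume that $X\ne\varnothing$. By outer regularity it is enough to prove that $\mu(X)\lesssim\gamma\mu(\Omega)$ for every open set $\Omega\supset\{x\in E:Wf(x)>\lambda\}$ of finite measure. If $E\subset\Omega$, then $E$ is bounded and $\|f\|_{L^1(\mu)}\le\gamma\lambda(2\diam E)^n\lesssim\gamma\lambda\mu(\Omega)$, so the weak type of $W$ suffices.

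Otherwise, for each $x\in X$ take a nearest point $z\in E\setminus\Omega$, and $\delta\in2^\Z$ with $\delta/4<|x-z|\le\delta/2$. Then $E\cap B(x,\delta/10)\subset\Omega$ and $\mu(B(x,\delta/10))\approx\delta^n$. In particular the numbers $\delta$ are bounded. Among these balls choose disjoint ones $B_i=B(x_i,\delta_i/10)$ such that $X\subset\bigcup_i5B_i$. With $z_i$ the point attached to $x_i$, we have $5B_i\subset B(z_i,\delta_i)$.

Let $f_i=f\chi_{\overline B(z_i,2\delta_i)}$. Removing a ball centred at $z_i$ increases neither $Vf(z_i)$ nor $\AAA f(z_i)$, so $W(f-f_i)(z_i)\le\lambda$. By Lemma \ref{local}, $W(f-f_i)\le C_1\lambda$ on $5B_i$. Hence
\[
\mu(X\cap5B_i)\le\mu(\{Wf_i>\lambda\})\lesssim\frac{\|f_i\|_{L^1(\mu)}}{\lambda}\le\frac{(3\delta_i)^n\MM f(x_i)}{\lambda}\lesssim\gamma\,\mu(B_i),
\]
and summing over $i$ gives \eqref{goodlambda}.

The integral $I(R)=\int_0^R\lambda^{p-1}\mu(\{Wf>\lambda\})\,d\lambda$ is finite because $W$ is of weak type $(1,1)$ and $p>1$. By \eqref{goodlambda},
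\[
I(R)\le C_p\,\gamma\,I(R)+C_p\,\gamma^{-p}\|\MM f\|_{L^p(\mu)}^p.
\]
Taking $\gamma=1/(2C_p)$ and letting $R\to\infty$, we conclude that $\|Wf\|_{L^p(\mu)}\le C_p'\|f\|_{L^p(\mu)}$.
\end{proof}

In the proofs of both lemmas we freeze the kernel at $x$ and move only the centre of the truncation. Given $\nu$, $x$ and $\delta$, put
\[
F_{x'}(r)=\int_{|x-y|>2\delta,\ |x'-y|>r}K(x,y)\,d\nu(y)\qquad(|x-x'|\le\delta).
\]
The difference $F_{x'}(r)-T_{\max(r,\delta)}\nu(x')$ equals $\int_{|x'-y|>r}k\,d\nu$, where
\[
k(y)=K(x,y)\chi_{\{|x-y|>2\delta\}}-K(x',y)\chi_{\{|x'-y|>\delta\}}.
\]
By \eqref{standard} we have $|k(y)|\lesssim\delta(\delta+|x-y|)^{-n-1}$, so \eqref{trivial} yields
\begin{equation}\label{freeze}
\big[r\mapsto F_{x'}(r)-T_{\max(r,\delta)}\nu(x')\big]_\rho\lesssim\MM\nu(x).
\end{equation}

\begin{proof}[Proof of Lemma \ref{local}]
Let $\epsilon\in2^\Z$. If $\epsilon\ge\delta$, then $a_\epsilon\nu(x')\le C_0\AAA\nu(x)$ by \eqref{near}. Suppose that $\epsilon<\delta$. The measure $|\nu|$ vanishes on $A_1(x',\delta)$, and each $A_j(x',\delta)$ with $j\ge2$ is a union of annuli $A_k(x',\epsilon)$ with $k\epsilon\ge j\delta/2$. Hence $a_\epsilon\nu(x')\le2^na_\delta\nu(x')$. This proves that $\AAA\nu(x')\lesssim\AAA\nu(x)$.

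By the hypothesis on $\nu$, we have $T_{\max(r,\delta)}\nu(x')=T_r\nu(x')$ and $F_x(r)=T_r\nu(x)$. So \eqref{freeze} gives
\[
V\nu(x')\le V\nu(x)+C\MM\nu(x)+[F_{x'}-F_x]_\rho.
\]
Write $F_{x'}-F_x=\sum_{k\ge3}D_k$, where
\[
D_k(r)=\int_{A_k(x,\delta)}K(x,y)\big(\chi_{\{|x'-y|>r\}}-\chi_{\{|x-y|>r\}}\big)\,d\nu(y).
\]
By \eqref{trivial}, $[D_k]_\rho\lesssim(k\delta)^{-n}|\nu|(A_k(x,\delta))$. Since $D_k$ vanishes outside $[(k-2)\delta,(k+1)\delta)$, each increment of $F_{x'}-F_x$ involves at most six of the $D_k$. Therefore
$[F_{x'}-F_x]_\rho^\rho\lesssim\sum_k[D_k]_\rho^\rho\lesssim a_\delta\nu(x)^\rho$, and $V\nu(x')\lesssim W\nu(x)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{annuli}]
We may assume that $\nu\ge0$. We use the following pointwise inequality, which does not involve $\mu$ and is proved below.

\begin{claim}\label{shift}
For each $\eta>0$ there are a power of two $\Lambda\ge2$ and a constant $C_\eta$ such that, for all positive $\nu\in M(\R^d)$, $x\in\R^d$ and $\delta\in2^\Z$,
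\[
a_\delta\nu(x)\le\eta\,a_{\Lambda\delta}\nu(x)+C_\eta\Big(\MM\nu(x)+\sum_eV_e\nu(x+\delta e)\Big).
\]
\end{claim}

Fix $\eta=1/(2C_0^2)$ and let $X=\{x\in E:\AAA\nu(x)>\lambda\}$. Since $a_\delta\nu\le\delta^{-n}\|\nu\|$, for each $x\in X$ there is a largest $\delta\in2^\Z$ with $a_\delta\nu(x)>\lambda$, and these numbers are bounded. Choose points $x_i\in X$, with corresponding numbers $\delta_i$ and balls $B_i=B(x_i,\delta_i)$, such that the $3B_i$ are disjoint and $X\subset\bigcup_i15B_i$. For $x\in B_i$, \eqref{near} and the maximality of $\delta_i$ give $a_{\delta_i}\nu(x)>\lambda/C_0$ and $a_{\Lambda\delta_i}\nu(x)\le C_0\lambda$. By the claim,
\begin{equation}\label{large}
\MM\nu(x)+\sum_eV_e\nu(x+\delta_ie)\gtrsim\lambda\qquad(x\in B_i).
\end{equation}

The function $h(x)=\sup_i\min\big(\delta_i,\frac12\dist(x,\R^d\setminus3B_i)\big)$ is $\frac12$-Lipschitz and equals $\delta_i$ on $B_i$. So $\Phi_e(x)=x+h(x)e$ satisfies
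\[
\tfrac12|x-y|\le|\Phi_e(x)-\Phi_e(y)|\le\tfrac32|x-y|.
\]
The image $\mu_e$ of $\mu$ under $\Phi_e$ is uniformly $n$-rectifiable, with constants controlled by those of $\mu$. Indeed, $\Phi_e^{-1}(B(\Phi_e(x),r))$ lies between $B(x,2r/3)$ and $B(x,2r)$, and if the map $g$ serves for $\mu$ in $B(x,2r/3)$, then $u\mapsto\Phi_e(g(2u/3))$ serves for $\mu_e$ in $B(\Phi_e(x),r)$. By Theorem \ref{L2}, Remark \ref{uniform} and Theorem \ref{weak}, $V_e$ maps $M(\R^d)$ into $L^{1,\infty}(\mu_e)$ with a bound independent of $h$. Now \eqref{AD} and \eqref{large} give, for some $c\approx1$,
\[
\mu(X)\lesssim\sum_i\mu(B_i)\le\mu(\{\MM\nu>c\lambda\})+\sum_e\mu_e(\{V_e\nu>c\lambda\})\lesssim\frac{\|\nu\|}{\lambda}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Claim \ref{shift}]
Let $F^e_{x'}$ be the function $F_{x'}$ for the kernel $K_e$, and let $P=\sum_eF^e_{x+\delta e}$. By \eqref{freeze},
\begin{equation}\label{varP}
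[P]_\rho\lesssim\MM\nu(x)+\sum_eV_e\nu(x+\delta e).
\end{equation}
Explicitly,
\[
P(r)=\int_{|x-y|>2\delta}\psi_{x-y}(r)\,\frac{d\nu(y)}{|x-y|^n},\qquad
\psi_v(r)=\sum_e\frac{v\cdot e}{|v|}\,\chi_{\{|v+\delta e|>r\}}.
\]
Let $|v|>2\delta$, and note that $|v+\delta e|^2-|v-\delta e|^2=4\delta\,v\cdot e$. Hence the two terms of $\psi_v$ given by $e$ and $-e$ add up to $|v\cdot e|/|v|$ times the characteristic function of an interval with endpoints $|v\pm\delta e|$. The length of this interval is $4\delta|v\cdot e|/(|v+\delta e|+|v-\delta e|)$, where the denominator lies between $2|v|$ and $3|v|$. Adding the $d$ pairs, we find that
\begin{equation}\label{psi}
\psi_v\ge0,\qquad\supp\psi_v\subset\big[|v|-\delta,|v|+\delta\big],\qquad\delta\le\int\psi_v(r)\,dr\le2\delta.
\end{equation}
In particular $P(r)=0$ for $r<\delta$, and we extend $P$ by zero to $\R$.

Let $\sigma$ be the image of the measure $\chi_{\{|x-y|>2\delta\}}|x-y|^{-n}d\nu(y)$ under $y\mapsto|x-y|$. Let $I$ range over the intervals $[(k-1)\delta,k\delta)$ and $J$ over the intervals $[(k-1)\Lambda\delta,k\Lambda\delta)$, $k\ge1$. If $I\subset J$, then \eqref{psi} gives
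\[
\delta\,\sigma(I)\le\int_{3I}P\le3\delta\sup_{3J}P,\qquad
3\Lambda\delta\inf_{3J}P\le\int_{3J}P\le2\delta\,\sigma(5J).
\]
Writing $\osc=\sup-\inf$, we deduce that
\[
\sigma(I)\le3\osc_{3J}P+2\sigma(5J)/\Lambda.
\]
Each $J$ contains $\Lambda$ intervals $I$. The intervals $3J$ form three families of disjoint intervals, so $\sum_J(\osc_{3J}P)^\rho\le3[P]_\rho^\rho$. Consequently
\[
\Big(\sum_I\sigma(I)^\rho\Big)^{1/\rho}\le9\Lambda^{1/\rho}[P]_\rho+10\Lambda^{1/\rho-1}\Big(\sum_J\sigma(J)^\rho\Big)^{1/\rho}.
\]
Treating separately the first three intervals $I$ and the first interval $J$, we also have
\[
a_\delta\nu(x)\le\Big(\sum_I\sigma(I)^\rho\Big)^{1/\rho}+3\MM\nu(x),\qquad
\Big(\sum_J\sigma(J)^\rho\Big)^{1/\rho}\le2^na_{\Lambda\delta}\nu(x)+\Lambda^n\MM\nu(x).
\]
The claim follows from these three inequalities and \eqref{varP} once $\Lambda$ is so large that $10\cdot2^n\Lambda^{1/\rho-1}\le\eta$.
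\end{proof}

\section{The proofs of Theorems \ref{main} and \ref{general}}

Parts $(i)$ and $(ii)$ of Theorem \ref{general} are Theorems \ref{weak} and \ref{Lp}. Under the hypotheses of Theorem \ref{main}, the kernel $K(x-y)$ is standard by the mean value theorem, and $\VV_\rho\circ\TT^\mu$ is bounded in $L^2(\mu)$ by Theorem \ref{L2}. So Theorem \ref{main} follows from Theorem \ref{general}.\qed

\end{document}
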